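\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Nstar}{N^{\star}}
\newcommand{\Nlin}{N_{\mathrm{lin}}}
\newcommand{\Shift}{\mathsf{SHIFT}}
\newcommand{\Fold}{\mathsf{FOLD}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sX}{\mathsf X}
\newcommand{\F}{\mathbb F}

\title{Sharp Bounds on the Recovery Threshold of\\ Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

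\begin{document}
\maketitle

\begin{abstract}
Degree tables describe polynomial codes that multiply a matrix with $K$ row blocks by a matrix with $L$ column blocks while hiding both from any $T$ servers. Byrne, D'Oliveira, and Tait showed that for $K=L=T=n$ the best degree table needs $n^2+3n^{4/3}+O(n^{7/6})$ servers. We reduce the error term to $O(n)$ and drop the assumption that the parameters are equal. For all $K$, $L$, and $T$, the optimum is within $5T$ of $KL+\min\{Kv+Lr+T^2/(rv)\}$, where $r$ and $v$ range over the positive integers. We also give a construction, $\Fold_{r,s}$, that saves at least $(1-o(1))T$ servers over their $\Shift$ family when $K,L\ll T\ll KL$. Finally, we consider arbitrary linear schemes over arbitrary fields. For $T=o(KL)$ they need at least $KL+(2.18-o(1))(KLT^2)^{1/3}$ servers, and for $T=o(\max\{K,L\})$ the constant rises to the best possible value $3$.
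\end{abstract}

\section{Introduction}

This paper studies how many servers are needed for secure distributed matrix multiplication (SDMM). In SDMM, the computation of a product $AB$ is delegated to servers that follow the protocol. Up to $T$ of them may pool what they receive, and this must tell them nothing about $A$ or $B$.

Under outer-product partitioning, $A$ is cut into row blocks $A_1,\ldots,A_K$ and $B$ into column blocks $B_1,\ldots,B_L$, and the task is to find every $A_kB_\ell$. A polynomial code draws independent uniform masks $R_t$ and $S_t$ and forms
\[
f(x)=\sum_{k=1}^KA_kx^{a_k}+\sum_{t=1}^TR_tx^{c_t},\qquad
g(x)=\sum_{\ell=1}^LB_\ell x^{b_\ell}+\sum_{t=1}^TS_tx^{d_t}.
\]
Each server multiplies the values of $f$ and $g$ at one point, and the user interpolates $fg$.

Collect the exponents into sets of integers $\cA,\cB,\cC,\cD$. Their \emph{degree table} consists of the useful block $\cA+\cB$ and three interference blocks, whose union is
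\[
X=(\cA+\cD)\cup(\cC+\cB)\cup(\cC+\cD).
\]
The table is \emph{decodable} if $|\cA+\cB|=KL$ and $\cA+\cB$ is disjoint from $X$. It is \emph{$T$-secure} if $|\cC|=|\cD|=T$. A table with both properties yields, over a suitable large field, a scheme with $KL+|X|$ servers~\cite{gasp}. This number is its \emph{recovery threshold}, and $\Nstar(K,L,T)$ denotes its least possible value.

In this paper, we determine $\Nstar(K,L,T)$ up to an additive $5T$ for every choice of the parameters. The answer is expressed through
\[
F(r,v)=Kv+Lr+\frac{T^2}{rv},\qquad
\Phi=\min_{r,v\in\mathbb Z_{\ge1}}F(r,v),\qquad
M=(KLT^2)^{1/3}.
\]
The AM--GM inequality and the choice $r=\lceil M/L\rceil$, $v=\lceil M/K\rceil$ give
\begin{equation}\label{eq:phi}
3M\le\Phi\le3M+K+L.
\end{equation}

\subsection{Related Work}

SDMM was formulated information-theoretically in~\cite{chang}. Degree tables and the GASP codes come from~\cite{gasp,tables}. The DOG codes and the cyclic tables $\mathrm{CAT}_x$ appear in~\cite{cat}, and a version on algebraic curves appears in~\cite{polegap}.

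The closest work is that of Byrne, D'Oliveira, and Tait~\cite{bdt}. They introduced the $\Shift$ and $\mathsf{COVER}$ constructions and proved $\Nstar(K,L,T)\ge KL+M$ and $\Nstar(n,n,n)=n^2+3n^{4/3}+O(n^{7/6})$. We know of no later improvement of either bound. Our lower bound for tables builds on two of their ideas: selecting an entry of high multiplicity, and controlling overlaps between blocks by additive energies. The new step is to replace each block by a weight function bounded by $1$, normalized so that no Cauchy--Schwarz estimate is needed.

General linear schemes were formalized in~\cite{framework}, where it is shown that $KL+\max\{K,L\}+2T-1$ servers are needed if the masks form MDS codes. Without that hypothesis, the bound $KL+K+L$ is proved in~\cite{function}. For $K=L=T=n$, both bounds are $n^2+O(n)$. Our argument for linear schemes adapts Petridis's proof of the Pl\"unnecke--Ruzsa inequalities~\cite{petridis}, which Lecouvey carried over to subspaces of algebras~\cite{lecouvey}.

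\subsection{Main Contributions}

\begin{itemize}
\item We prove $|\Nstar(K,L,T)-KL-\Phi|\le5T$ for all $K$, $L$, and $T$. This gives the asymptotic value of $\Nstar-KL$ whenever $T=o(KL)$.

\item In the balanced case, we prove $\Nstar(n,n,n)=n^2+3n^{4/3}+O(n)$. The error lies between $-2n$ and $n$, up to $O(n^{2/3})$.

\item We construct tables $\Fold_{r,s}$ that use at least $(1-o(1))T$ fewer servers than every $\Shift$ table when $K,L=o(T)$ and $T=o(KL)$.

\item We prove that every linear scheme needs $KL+(2.18-o(1))M$ servers when $T=o(KL)$, and $KL+(3-o(1))M$ servers when $T=o(\max\{K,L\})$.
\end{itemize}

\section{Two Motivating Examples}

The first example shows the shape that the lower bound must capture, and the second shows the new construction. We write $[a,b)$ for the set of integers $i$ with $a\le i<b$, and $s[a,b)$ for its dilate by $s$.

\subsection{A Staircase for $K=L=T=m^3$}\label{sec:staircase}

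Let $n=m^3$, and let $H_i$ be the subgroup of order $m^i$ in $\mathbb Z/n\mathbb Z$. Take
\[
\cA=H_3\times\{0\},\quad \cB=\{0\}\times H_3,\quad
\cC=H_1\times H_2,\quad \cD=H_2\times H_1 .
\]
Then $|\cA+\cB|=n^2$. The interference blocks are the rectangles $H_3\times H_1$, $H_1\times H_3$, and $H_2\times H_2$, so $|X|=3n^{4/3}-2n$. A translate of $\cA$ contains at most $r=m$ points of $\cC$, and a translate of $\cB$ contains at most $v=m$ points of $\cD$. The areas of the rectangles are the three terms of $F(r,v)$, and their overlaps save $2T$. Theorem~\ref{thm:lower} says that no configuration does much better than such a staircase.

\subsection{The $\Fold_{4,12}$ Construction for $K=L=20$ and $T=48$}

For these parameters, $\Shift_{4,12}$ has recovery threshold $741$ by \eqref{eq:shift} below. Consider instead
\[
\cA=[124,132)\cup[423,435),\quad \cB=59+12[0,20),\quad
\cC=[0,4)+12[0,12),\quad \cD=[0,48).
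\]
The block $\cC+\cD$ is the interval $[0,183)$. Outside it, $\cC+\cB$ has $80$ elements and $\cA+\cD$ has $59$. The $400$ useful entries fill the rest of $[0,722)$, so the threshold is $722$. Splitting $\cA$ into two intervals lets us shorten the period to $12$, which closes all gaps in $\cC+\cD$.

\section{Main Results}

This section contains the statements, and Section~\ref{sec:proofs} contains the proofs. The problem is symmetric in $K$ and $L$, so we take $L\le K$.

We use one formula from~\cite[Theorem~1]{bdt}. Let $1\le r<s\le\min\{T,K+1\}$. Put $u=\lceil T/r\rceil$, $v=\lceil T/s\rceil$, $\rho=T-(u-1)r$, $\sigma=T-(v-1)s$, and $y_+=\max\{y,0\}$. Then the decodable and $T$-secure table $\Shift_{r,s}$ has threshold
\begin{equation}\label{eq:shift}
\begin{split}
N_{\Shift_{r,s}}={}&KL+(u+v-1)(r+s-1)+rL+v(K-s+1)-2(r-\rho)-(s-\sigma)\\
&+(u-v-1)_+\min\{K-s+1,(r-\rho-\sigma+1)_+\}.
\end{split}
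\end{equation}

\subsection{The $\Fold_{r,s}$ Construction}

As in~\cite{bdt}, $\gap(k,P,w)$ consists of the $k$ least elements of $P\mathbb Z_{\ge0}+[0,w)$. The framework of~\cite{bdt} uses such sets for the masks and keeps $\cA$ an interval. We let $\cA$ have gaps as well.

\begin{definition}
Let $1\le r<T$ and $r<s\le K+r$. Put $u=\lceil T/r\rceil$, $\alpha=(u-2)s$, $\beta=s+T-1$, and $Q=\beta+Ls+r$. The table $\Fold_{r,s}$ is given by
\begin{align*}
\cA&=\alpha+\bigl(\gap(K+r,Q,s)\setminus[0,r)\bigr),&
\cB&=\beta+s[0,L),\\
\cC&=\gap(T,s,r),&
\cD&=[0,T).
\end{align*}
\end{definition}

\begin{theorem}\label{thm:fold}
The table $\Fold_{r,s}$ is decodable and $T$-secure. With $J=\lceil(K+r)/s\rceil$,
\[
N_{\Fold_{r,s}}\le KL+(u-2)s+(L+2)r+J(T-1)+K.
\]
\end{theorem}

\begin{corollary}\label{cor:fold}
If $K=o(T)$ and $T=o(KL)$, then
\[
\min_{r,s}N_{\Fold_{r,s}}\le KL+3M+o(T),\qquad
\min_{r,s}N_{\Shift_{r,s}}\ge KL+3M+T-o(T).
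\]
\end{corollary}

\subsection{A Lower Bound in Every Abelian Group}

The next theorem uses only that the useful entries are distinct. It therefore applies to cyclic tables as well as integer ones.

\begin{theorem}\label{thm:lower}
Let $\cA,\cB,\cC,\cD$ be subsets of an abelian group, of sizes $K,L,T,T$, with $|\cA+\cB|=KL\ge T$. Then there are integers $1\le r\le K$ and $1\le v\le L$ such that
\[
|X|\ge F(r,v)-2T-rv.
\]
In particular, $|X|\ge3M-2T-9T^2/M$.
\end{theorem}

Section~\ref{sec:staircase} shows that the coefficient of $T$ cannot be improved in this generality.

\subsection{Optimality for All Parameters}

Reversing the two minus signs in Theorem~\ref{thm:lower} gives an achievable value.

\begin{proposition}\label{prop:box}
For all positive integers $r$ and $v$, we have $\Nstar(K,L,T)\le KL+F(r,v)+2T+rv$.
\end{proposition}

Together, the two bounds give our main theorem.

\begin{theorem}\label{thm:main}
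For all positive integers $K$, $L$, and $T$,
\[
\bigl|\Nstar(K,L,T)-KL-\Phi\bigr|\le5T.
\]
In the balanced case,
\[
-2n-9n^{2/3}\le\Nstar(n,n,n)-n^2-3n^{4/3}\le n+O(n^{2/3}).
\]
\end{theorem}

Since $T/M=(T/KL)^{1/3}$, we obtain $\Nstar-KL\sim\Phi$ whenever $T=o(KL)$. If also $K=o(T\sqrt L)$, then $\Phi\sim3M$ by~\eqref{eq:phi}. Outside this range the integrality of $r$ and $v$ can affect the leading term. For instance, $K=L=T^2/2$ gives $\Phi=2T^2$, while $3M<1.9T^2$.

The error $O(T)$ cannot be replaced by $o(T)$. This follows from the next result, which determines $\Nstar$ to within one server once the partition is fine enough.

\begin{proposition}\label{prop:fine}
If $T\ge2$ and $L\ge5T^2$, then $\Phi=K+L+T^2$ and $|\Nstar(K,L,T)-(KL+\Phi-T)|\le1$.
\end{proposition}

\subsection{Optimality among Linear Schemes}

In a linear scheme with $N$ servers over a field $\F$, each server receives an arbitrary linear combination of the $A_k$ and $R_t$, and one of the $B_\ell$ and $S_t$. It returns their product, and the user decodes linearly. Let $\sA,\sB,\sC,\sD\subseteq\F^N$ be the spans of the coefficient vectors of the $A_k$, $B_\ell$, $R_t$, and $S_t$, respectively. For subspaces $Y$ and $Z$, write $YZ$ for the span of the coordinatewise products $yz$, and put $\sX=\sA\sD+\sC\sB+\sC\sD$. By~\cite[Theorems~1 and~2]{function}, the scheme is decodable and $T$-secure exactly when
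\begin{itemize}
\item[(D)] $\dim(\sA\sB+\sX)=KL+\dim\sX$, and
\item[(S)] $\sA|_I\subseteq\sC|_I$ and $\sB|_I\subseteq\sD|_I$ for every set $I$ of at most $T$ coordinates.
\end{itemize}
Let $\Nlin(K,L,T)$ be the least $N$ for which such a scheme exists over some field. Thus $\Nlin\le\Nstar$.

\begin{theorem}\label{thm:linear}
Let $\gamma=(6\sqrt3)^{1/3}>2.18$.
\begin{enumerate}
\item[(a)] If $T=o(KL)$, then $\Nlin(K,L,T)\ge KL+(\gamma-o(1))M$.
\item[(b)] If $T=o(K)$, then $\Nlin(K,L,T)\ge KL+(3-o(1))M$.
\end{enumerate}
\end{theorem}

With Theorem~\ref{thm:main} and~\eqref{eq:phi}, this gives the following.

\begin{corollary}
We have $\Nlin(n,n,n)=n^2+\Theta(n^{4/3})$. If $T=o(K)$ and $K=o(T\sqrt L)$, then $\Nlin$ and $\Nstar$ both equal $KL+(3+o(1))M$.
\end{corollary}

For example, when $K=L=n$ and $\sqrt n\ll T\ll n$, degree tables have asymptotically the least excess over $KL$ among all linear schemes. Two questions in the balanced case remain open. We do not determine the coefficient of $n$ in $\Nstar(n,n,n)$, and we do not know whether $\gamma$ can be replaced by $3$.

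\section{Proofs of the Main Results}\label{sec:proofs}

We treat the constructions first, then the lower bounds for tables, and finally linear schemes.

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Both mask sets have $T$ elements, so the table is $T$-secure. The set $\cA$ is a union of nonempty intervals $\cA_0=\alpha+[r,s)$ and $\cA_j\subseteq\alpha+jQ+[0,s)$ for $1\le j<J$. Note that $\alpha\ge0$, and put $I=[0,\alpha+\beta+r)$. Then
\begin{align*}
\cA_j+\cD&\subseteq\alpha+jQ+[0,\beta),&
\cA_j+\cB&\subseteq\alpha+jQ+[\beta,\beta+Ls),\\
\cC+\cD&\subseteq I,&
\cC+\cB&\subseteq\beta+[0,r)+s[0,L+u-1).
\end{align*}
The $2J$ intervals in the first line are pairwise disjoint. Since $\cA_j$ is an interval of length at most $s$, we have $|\cA_j+\cB|=L|\cA_j|$. Hence the useful entries are distinct and avoid $\cA+\cD$.

Both sets in the second line lie below $\alpha+Q$, so they avoid $\cA_j+\cB$ for $j\ge1$. The set $\cA_0+\cB$ lies above $I$. Its residues modulo $s$ are in $\beta+[r,s)$, while those of $\cC+\cB$ are in $\beta+[0,r)$. This proves decodability.

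The interval $I$ has $(u-1)s+r+T-1$ elements and contains $\cC+\cD$ and $\cA_0+\cD$. It also contains $\beta+[0,r)+s[0,u-1)$, so $\cC+\cB$ adds at most $Lr$ elements. The remaining part of $\cA+\cD$ has $\sum_{j\ge1}(|\cA_j|+T-1)=K+r-s+(J-1)(T-1)$ elements. Adding these three counts gives the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fold}]
Put $\delta=T/M$, so that $\delta\to0$ and $M/L=\delta^2K\to\infty$. Take $r=\lceil M/L\rceil$, $j=\lceil M/T\rceil$, and $s=\lceil(K+r)/j\rceil$. Then $r\sim\delta^2K$ and $s\sim\delta K$, so these parameters are eventually admissible. We have $J\le j$, $(L+2)r+K=M+o(T)$, and
\[
(u-2)s\le\frac Tr\Bigl(\frac{K+r}{j}+1\Bigr)\le\frac{M^2}{jT}+\frac Tj+\frac Tr.
\]
Moreover, $jT+M^2/(jT)=2M+(jT-M)^2/(jT)\le2M+T/j$. Since $j,r\to\infty$, Theorem~\ref{thm:fold} gives the first inequality.

Now let $r,s$ be any parameters of $\Shift$. Expanding~\eqref{eq:shift} and using $ur\ge T$, $vs\ge T$, and $r<s$, we get
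\[
N_{\Shift_{r,s}}-KL\ge Kv+Lr+us+ur-u-3r-2s\ge F(r,v)+T-u-5s.
\]
Here $s\le K+1=o(T)$. If $r>M/(4L)$, then $u=o(T)$, and we use $F(r,v)\ge3M$. Otherwise, we use $u\le T$ and $F(r,v)\ge2\sqrt{KT^2/r}\ge4M$, which eventually exceeds $3M+T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
We use the rectangular mask sets of DOG and $\Shift$~\cite{cat,bdt}, with a period long enough that no restriction on the parameters is needed. Let $u=\lceil T/r\rceil$ and $s=\lceil T/v\rceil$. In $\mathbb Z^2$, take
\[
\cA=[r,r+K)\times\{u-1\},\qquad \cB=\{0\}\times[v,v+L),
\]
and any $T$-element sets $\cC\subseteq[0,r)\times[0,u)$ and $\cD\subseteq[0,s)\times[0,v)$.

The $KL$ useful sums are distinct. They have first coordinate at least $r$, so they avoid $\cC+\cB$. They have second coordinate at least $u+v-1$, so they avoid $\cA+\cD$ and $\cC+\cD$. The box $[0,r+s-1)\times[0,u+v-1)$ contains $\cC+\cD$, all but at most $Kv$ points of $\cA+\cD$, and all but at most $Lr$ points of $\cC+\cB$. Therefore
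\[
|X|\le Kv+Lr+(r+T/v)(v+T/r)=F(r,v)+2T+rv.
\]
The homomorphism $(i,j)\mapsto i+(K+r+s)j$ is injective on the entries of this table, so it produces an integer table with the same properties.
\end{proof}

\subsection{Proof of the Lower Bound in Abelian Groups}

The hypothesis $|\cA+\cB|=KL$ means that $(\cA-\cA)\cap(\cB-\cB)=\{0\}$. Equivalently, a translate of $\cA$ and a translate of $\cB$ share at most one point. For finite sets $E$ and $E'$, let $m_{E,E'}(z)$ count the pairs $(e,e')\in E\times E'$ with $e+e'=z$.

\begin{lemma}\label{lem:weights}
There are positive integers $r_0,v_0$ and a real number $t\ge1$ such that $p=tr_0$ and $q=tv_0$ satisfy $|X|\ge\max\{Kq,Lp\}$ and
\[
|X|\ge Kq+Lp+\frac{T^2}{tr_0v_0}-2T-pq.
\]
\end{lemma}

\begin{proof}
Define
\[
r_0=\max_z|\cC\cap(z+\cA)|,\qquad v_0=\max_z|\cD\cap(z+\cB)|,\qquad w=\max_z m_{\cC,\cD}(z),
\]
and let $t=\max\{1,w/(r_0v_0)\}$. We construct functions $\varphi_1,\varphi_2,\varphi_3$ with values in $[0,1]$ and support in $X$. The third is $\varphi_3=m_{\cC,\cD}/(tr_0v_0)$.

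\textit{Case 1: $w\le r_0v_0$.} Choose $\cD_0\subseteq\cD$ of size $v_0$ inside a translate of $\cB$, and $\cC_0\subseteq\cC$ of size $r_0$ inside a translate of $\cA$. Put $\varphi_1=m_{\cA,\cD_0}$ and $\varphi_2=m_{\cB,\cC_0}$. Both are at most $1$ because $|\cA+\cB|=KL$.

\textit{Case 2: $w>r_0v_0$.} Choose $y$ with $m_{\cC,\cD}(y)=w$. The sets $\cC_0=\cC\cap(y-\cD)$ and $\cD_0=y-\cC_0\subseteq\cD$ have size $w$. Put $\varphi_1=m_{\cA,\cD_0}/r_0$ and $\varphi_2=m_{\cB,\cC_0}/v_0$. Both are at most $1$ because
\[
m_{\cA,\cD_0}(z)=|\cC_0\cap(y-z+\cA)|\le r_0,\qquad
m_{\cB,\cC_0}(z)=|\cD_0\cap(y-z+\cB)|\le v_0.
\]

In both cases, $\varphi_1$ is a nonnegative combination of indicators of translates of $\cA$, with coefficients summing to $q$. Likewise, $\varphi_2$ is such a combination for $\cB$, with coefficients summing to $p$. Thus
\[
\sum\varphi_1=Kq,\qquad\sum\varphi_2=Lp,\qquad\sum\varphi_3=\frac{T^2}{tr_0v_0},\qquad\sum\varphi_1\varphi_2\le pq.
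\]
The first two identities give $|X|\ge\max\{Kq,Lp\}$. For every $z$,
\[
\sum_{a\in\cA}m_{\cC,\cD}(z+a)=\sum_{d\in\cD}|\cC\cap(z-d+\cA)|\le Tr_0.
\]
Hence $\sum\varphi_1\varphi_3\le qTr_0/(tr_0v_0)=T$. In the same way, $\sum\varphi_2\varphi_3\le pTv_0/(tr_0v_0)=T$. Finally, at every point,
\[
\varphi_1+\varphi_2+\varphi_3-\varphi_1\varphi_2-\varphi_1\varphi_3-\varphi_2\varphi_3
=1-\prod_{i=1}^3(1-\varphi_i)-\varphi_1\varphi_2\varphi_3\le1.
\]
Summing this inequality over $X$ completes the proof.
\end{proof}

It remains to replace $p$ and $q$ by integers.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:weights}. If $p\ge K$ or $q\ge L$, then $|X|\ge KL\ge KL+T^2/(KL)-2T$, and $(r,v)=(K,L)$ works.

Otherwise, write $p=k+\theta$ with $k=\lfloor p\rfloor\ge r_0$. Let $r$ equal $k+1$ with probability $\theta$ and $k$ otherwise. Then $1\le r\le K$ and $\mathbb E\,r=p$. Since $2/(k+1)\ge1/k$, the AM--GM inequality gives $(1-\frac{\theta}{k+1})^2(1+\frac\theta k)\le1$. Therefore
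\[
\mathbb E\,\frac1r=\frac1k\Bigl(1-\frac{\theta}{k+1}\Bigr)\le\frac1{\sqrt{kp}}\le\frac1{r_0\sqrt t}.
\]
Obtain $v$ from $q$ in the same way, independently of $r$. Then
\[
\mathbb E\bigl[F(r,v)-2T-rv\bigr]\le Kq+Lp+\frac{T^2}{tr_0v_0}-2T-pq\le|X|,
\]
so some outcome $(r,v)$ is as required.

For the last assertion, note that $r\le K$ and $v\le L$ imply $F(r,v)-rv\ge\max\{Kv,Lr\}$. We are done if this maximum is at least $3M$. If it is not, then $rv\le9M^2/(KL)=9T^2/M$, and we use $F(r,v)\ge3M$.
\end{proof}

\subsection{Matching the Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For all positive integers $r,v$ there are positive integers $r'\le r$ and $v'\le v$ with
\begin{equation}\label{eq:reduce}
r'v'+\frac{T^2}{r'v'}\le\frac{T^2}{rv}+\frac52T.
\end{equation}
If $rv\le T$, keep the same pair. Otherwise, lower one coordinate at a time by $1$ until the product is at most $T$. No step divides the product by more than $2$, so $T/2<r'v'\le T$, and the left side of~\eqref{eq:reduce} is at most $5T/2$.

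For the upper bound, let $(r,v)$ attain $\Phi$. Proposition~\ref{prop:box} for $(r',v')$, together with~\eqref{eq:reduce}, gives $\Nstar\le KL+\Phi+9T/2$.

For the lower bound, suppose first that $T>KL$. Then $\Phi\le5T$ by~\eqref{eq:phi}, and there is nothing to prove. If $T\le KL$, take $(r,v)$ from Theorem~\ref{thm:lower}. The quantity $Kv+Lr-rv=KL-(K-r)(L-v)$ is nondecreasing in $r\le K$ and $v\le L$. By~\eqref{eq:reduce},
\[
|X|\ge Kv'+Lr'-r'v'+\frac{T^2}{rv}-2T\ge F(r',v')-\frac92T\ge\Phi-\frac92T.
\]

Now let $K=L=T=n$. The lower bound is the last assertion of Theorem~\ref{thm:lower}. For the upper bound, use~\eqref{eq:shift} with $r=\lceil n^{1/3}\rceil$ and $s=\lceil n/r\rceil$. Since $n\le rs<n+r$, for large $n$ we have $u=s$, $v=r$, and $\sigma>s-r\ge r$. The last term of~\eqref{eq:shift} then vanishes, and
\[
N_{\Shift_{r,s}}-n^2\le(r+s-1)^2+2rn-rs+r=2rn+\frac{n^2}{r^2}+n+O(n^{2/3}).
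\]
With $y=r/n^{1/3}=1+O(n^{-1/3})$, we have $2y+y^{-2}=3+O(n^{-2/3})$. Hence $2rn+n^2/r^2=3n^{4/3}+O(n^{2/3})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fine}]
Every pair other than $(1,1)$ has $F(r,v)>K+2L$, so $\Phi=K+L+T^2$. By~\eqref{eq:shift}, $\Shift_{1,T}$ has threshold $KL+\Phi-T+1$. For the lower bound, it suffices to consider a decodable and $T$-secure table with $|X|\le\Phi-T$.

For $c,c'\in\cC$ and $d\in\cD$, the set $\cA+d$ meets $\cB+\{c,c'\}$ at most twice. Hence
\begin{equation}\label{eq:two}
|\cB+\{c,c'\}|\le|X|-K+2\le L+T^2<2L.
\end{equation}
It follows that $\cC-\cC\subseteq\cB-\cB$, and similarly $\cD-\cD\subseteq\cA-\cA$. Thus a translate of $\cA$ or $\cD$ meets a translate of $\cB$ or $\cC$ at most once. In particular, $|\cC+\cD|=T^2$. Decodability gives $\cA\cap\cC=\cB\cap\cD=\varnothing$, so each of the sets $\cA+d$ and $\cB+c$ has at most $T-1$ points in $\cC+\cD$.

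The rest of the argument uses only $K,L\ge5T^2$, so we may assume that the diameter $\Delta$ of $\cC$ is at least that of $\cD$. Apply~\eqref{eq:two} to the least and greatest elements of $\cC$. It shows that $\cB$ is a union of at most $T^2$ progressions of difference $\Delta$. One of them has at least five terms, so $\cB$ has diameter at least $4\Delta$. As $\cC+\cD$ has diameter at most $2\Delta$, it misses $\min\cB+\cC$ or $\max\cB+\cC$. After negating all exponents if necessary, it misses the latter.

The set $P=(\cB+\min\cC)\cup(\max\cB+\cC)$ has $L+T-1$ points, of which at least $L$ lie outside $\cC+\cD$. A set $\cA+d$ has at most two points in $P$. Therefore $|X|\ge T^2+L+K-(T-1)-2=\Phi-T-1$.
\end{proof}

\subsection{Extending the Lower Bound to Linear Schemes}

Conditions (D) and (S) survive extension of scalars, so we take $\F$ infinite. They also survive restriction to an information set of $\sA\sB+\sX$, that is, a set of coordinates onto which this space projects bijectively. We may therefore assume that $\F^N=\sA\sB\oplus\sX$. Put $x=\dim\sX$, so that $N=KL+x$. Security is used only in the following lemma.

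\begin{lemma}\label{lem:support}
Every subspace of codimension less than $T$ in $\sC$, or in $\sD$, contains a vector with at most $x$ zero coordinates.
\end{lemma}

\begin{proof}
By symmetry, consider a subspace of $\sC$, and let $S$ be the set of coordinates on which it vanishes identically. As $\F$ is infinite, one of its vectors vanishes only on $S$. We show that $|S|\le x$.

Since $\dim\sC|_S<T$, the space $\sC|_S$ has an information set $I\subseteq S$ with $|I|<T$. Given $a\in\sA$, use (S) to find $c\in\sC$ that agrees with $a$ on $I$. For $i\in S$, condition (S) also gives $c'\in\sC$ that agrees with $a$ on $I\cup\{i\}$. The vector $c-c'$ vanishes on $I$ and hence on $S$, so $c(i)=a(i)$. Thus $\sA|_S\subseteq\sC|_S$, and $\F^S=(\sA\sB+\sX)|_S=\sX|_S$.
\end{proof}

Write $\dim_ZY=\dim(Y+Z)-\dim Z$ for the dimension of $Y$ modulo $Z$.

\begin{definition}
Let $Y,H,W$ be subspaces of $\F^N$, and let $\lambda\ge0$. We call $Y$ \emph{$(H,\lambda)$-tame modulo $W$} if
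\[
\dim_{W+ZH}(YH)\le\lambda\dim_ZY\quad\text{for every subspace }Z\subseteq\F^N.
\]
When $W=0$, we call $Y$ \emph{$(H,\lambda)$-tame}.
\end{definition}

The next lemma is a form of Petridis's lemma~\cite{petridis,lecouvey} that allows us to work modulo a subspace.

\begin{lemma}\label{lem:tame}
Let $Y,H,W,E$ be subspaces of $\F^N$.
\begin{enumerate}
\item[(i)] If $h>0$ and $\lambda h\ge\dim_W(YH)$, then $Y$ has a subspace of codimension less than $h$ that is $(H,\lambda)$-tame modulo $W$.
\item[(ii)] If $Y$ is $(H,\lambda)$-tame modulo $W$, then $YE$ is $(H,\lambda)$-tame modulo $WE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among the subspaces $Y'\subseteq Y$ that minimize $\dim_W(Y'H)-\lambda\dim Y'$, choose one of largest dimension. Given $Z$, put $Z'=Z\cap Y'$. By minimality,
\[
\dim_{W+ZH}(Y'H)\le\dim_W(Y'H)-\dim_W(Z'H)\le\lambda(\dim Y'-\dim Z')=\lambda\dim_ZY'.
\]
If $Y'\ne Y$, then $Y$ is not a minimizer. Hence $\lambda(\dim Y-\dim Y')<\dim_W(YH)\le\lambda h$, and the codimension is less than $h$.

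(ii) Fix $e\in E$. Given $Z$, let $Z'=\{y\in Y:ey\in Z\}$, so that $\dim_{Z'}Y=\dim_Z(eY)$. Multiplication by $e$ maps $YH$ onto $eYH$, and maps $W+Z'H$ into $WE+ZH$. Thus
\[
\dim_{WE+ZH}(eYH)\le\dim_{W+Z'H}(YH)\le\lambda\dim_Z(eY),
\]
and $eY$ is tame modulo $WE$. If $Y_1$ and $Y_2$ are tame modulo $WE$, then so is their sum, because
\begin{align*}
\dim_{WE+ZH}(Y_1H+Y_2H)&=\dim_{WE+ZH}(Y_1H)+\dim_{WE+(Z+Y_1)H}(Y_2H)\\
&\le\lambda\dim_ZY_1+\lambda\dim_{Z+Y_1}Y_2=\lambda\dim_Z(Y_1+Y_2).
\end{align*}
The space $YE$ is the sum of the spaces $eY$ over a basis of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $x\le3M$. Fix $\varepsilon\in(0,1)$, and put $\mu=x/(\varepsilon T)$ and $h=(1-\varepsilon)T$. Lemma~\ref{lem:tame}(i) gives a $(\sB,\mu)$-tame subspace $\sC_1\subseteq\sC$ and an $(\sA,\mu)$-tame subspace $\sD_1\subseteq\sD$, each of codimension less than $\varepsilon T$. Define
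\[
U=\sD_1(\sA+\sC_1),\qquad V=\sC_1(\sB+\sD_1).
\]
Both are subspaces of $\sX$. By Lemma~\ref{lem:tame}(ii), taking $Z=0$,
\begin{equation}\label{eq:small}
\dim(U\sA)\le\mu x,\qquad\dim(V\sB)\le\mu x.
\end{equation}
Let $x_1=\dim_VU$, $x_2=\dim_UV$, and $x_3=\dim(U\cap V)$. Then $x_1+x_2+x_3=\dim(U+V)\le x$.

\begin{claim}\label{claim}
For all subspaces $\sA'\subseteq\sA$ and $W\subseteq\F^N$,
\[
L\dim\sA'\le\frac{x_1x_3\dim_WV}{h^2}+\dim(W\sA'\sD)+\mu x+2x.
\]
\end{claim}

\begin{proof}
Put $\lambda_1=x_1/h$ and $\lambda_2=(\dim_WV)/h$. We apply Lemma~\ref{lem:tame}(i) twice, using $\sD_1\sA'\subseteq U$ and $\sC_1\sB\subseteq V$. It gives $\sD_2\subseteq\sD_1$ that is $(\sA',\lambda_1)$-tame modulo $V$, and $\sC_2\subseteq\sC_1$ that is $(\sB,\lambda_2)$-tame modulo $W$. Their codimensions in $\sD$ and $\sC$ are less than $h+\varepsilon T=T$. By Lemma~\ref{lem:support}, there are $c\in\sC_2$ and $d\in\sD_2$ such that $cd$ has at most $2x$ zero coordinates.

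Let $Y=c\sB\sD_2$ and $Z=W\sD_2$. By Lemma~\ref{lem:tame}(ii), the space $\sC_2\sD_2\subseteq U\cap V$ is $(\sB,\lambda_2)$-tame modulo $Z$. Hence
\[
\dim_ZY\le\dim_Z(\sC_2\sD_2\sB)\le\lambda_2x_3.
\]
By the same lemma, $Y$ is $(\sA',\lambda_1)$-tame modulo $cV\sB$. With~\eqref{eq:small}, this gives
\[
\dim(Y\sA')\le\lambda_1\dim_ZY+\dim(Z\sA')+\dim(cV\sB)\le\lambda_1\lambda_2x_3+\dim(W\sA'\sD)+\mu x.
\]
On the other hand, $Y\sA'$ contains $cd\,\sA'\sB$. By (D), $\dim(\sA'\sB)=L\dim\sA'$, and multiplication by $cd$ lowers dimension by at most $2x$.
\end{proof}

In both parts of the theorem, $\delta=T/M$ tends to $0$. Since $KL=M^3/T^2$, we have
\[
\mu x+2x\le(9\delta/\varepsilon+6\delta^2)KL=o(KL).
\]

(a) The inequality $L\le K$ is not used in this part, so by symmetry we may assume that $x_1\le x_2$. Then $x_1\le(x-x_3)/2$ and $x_1x_2\le(x-x_3)^2/4$. Therefore
\[
x_1x_3\dim V=x_1x_3(x_2+x_3)\le\frac{x_3(x^2-x_3^2)}4\le\frac{x^3}{6\sqrt3}.
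\]
Claim~\ref{claim} with $\sA'=\sA$ and $W=0$ gives $x^3\ge(6\sqrt3-o(1))(1-\varepsilon)^2KLT^2$. Since $\varepsilon$ is arbitrary, (a) follows.

(b) Put $\nu=x/(\varepsilon K)$. By Lemma~\ref{lem:tame}(i), there is a $(\sD,\nu)$-tame subspace $\sA'\subseteq\sA$ of dimension greater than $(1-\varepsilon)K$. Lemma~\ref{lem:tame}(ii) and~\eqref{eq:small} give
\[
\dim(U\sA'\sD)\le\nu\dim(U\sA')\le\nu\mu x\le\frac{27T}{\varepsilon^2K}\,KL=o(KL),
\]
where the last step uses $T=o(K)$. Claim~\ref{claim} with $W=U$ and the AM--GM inequality now yield
\[
(1-\varepsilon-o(1))KL\le\frac{x_1x_2x_3}{h^2}\le\frac{x^3}{27(1-\varepsilon)^2T^2}.
\]
Thus $x\ge(3(1-\varepsilon)-o(1))M$. Since $\varepsilon$ is arbitrary, (b) follows.
\end{proof}

\end{document}
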